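\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand{\M}{\mathcal M}
\newcommand{\Sp}{\mathcal S}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\oa}{\overline\alpha}

\title{The Universality of Inhomogeneous Minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The inhomogeneous spectrum of an irrational number $\alpha$ is
\[
\Sp(\alpha)=\{\M(\alpha,\beta):\beta\in\R\},\qquad
\M(\alpha,\beta)=\liminf_{|q|\to\infty}|q|\,\|q\alpha-\beta\|.
\]
The corresponding quantities for an indefinite binary quadratic form $f$ are
\[
\M(f,\xi)=\inf_{v\in\Z^2}|f(\xi+v)|\quad(\xi\in\R^2/\Z^2),\qquad
\M(f)=\sup_\xi\M(f,\xi).
\]
All our forms have integer coefficients and positive non-square discriminant. For the norm form of the ring of integers of a real quadratic field, the \emph{inhomogeneous minimum} $\M(f)$ is the Euclidean minimum of the field (see \cite[\S1.1]{SW}).

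Hall's ray describes the bottom of such spectra. The older problem is to understand the top: to calculate $\M(f)$, to find the points where it is attained, and to describe the values that come next, as Markov did for homogeneous minima. We show that the top is universal. Any finite directed graph can be built into it, and so can any computation in polynomial space.

For a finite directed graph $\Gamma$, let $X_\Gamma$ be the space of bi-infinite walks in $\Gamma$, with the shift map. Our main result is the following.

\begin{thm}\label{thm:1}
Let $\Gamma$ be a directed graph on $\{0,1\}^d$ whose edge relation is given by a Boolean circuit. In time polynomial in the size of the circuit one can construct a primitive form $f$ and rationals $\tau_1<\tau_2$ with these properties.
\begin{enumerate}
\item No $\xi$ satisfies $\tau_1\le\M(f,\xi)\le\tau_2$.
\item A fundamental automorph of $f$, acting on $\{\xi:\M(f,\xi)>\tau_2\}$, is topologically conjugate to the shift on two disjoint copies of $X_\Gamma$. The copies are exchanged by $\xi\mapsto-\xi$.
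\end{enumerate}
\end{thm}

Thus every subshift of finite type occurs. Taking a single cycle for $\Gamma$, we get, for each $n$, a form whose minimum is attained only at points of exact period $n$. Since $\Gamma$ may be exponentially larger than its circuit, we can also determine how hard it is to calculate $\M(f)$. Integers are written in binary unless stated otherwise.

\begin{thm}\label{thm:2}
\begin{enumerate}
\item Given $f$, and $\ell$ in unary, the problem of calculating $\M(f)$ to within $2^{-\ell}$ is solvable in polynomial space and is PSPACE-hard.
\item Given a squarefree $D>1$, the problem of calculating the Euclidean minimum of $\Q(\sqrt D)$ to within $1$ is NP-hard under randomized reductions. A polynomial time algorithm for it would imply $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{enumerate}
\end{thm}

When $\alpha$ is not required to be quadratic, the top of the spectrum can be prescribed exactly.

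\begin{thm}\label{thm:3}
There are constants $0<\mu<\mu^*<\frac14$ such that, for every compact set $C\subseteq[\mu,\mu^*]$ containing $\mu^*$, there is a badly approximable $\alpha$ with $\Sp(\alpha)\cap[\mu,\infty)=C$.
\end{thm}

So every non-empty compact subset of $\R$ is, after an increasing affine map, the top of an inhomogeneous spectrum. In particular the largest value need not be isolated. Nor need the Hausdorff dimension of $\Sp(\alpha)\cap[t,\infty)$ be continuous in $t$, in contrast with Moreira's theorem for the Lagrange spectrum \cite{Mo}.

\subsection{History}

Minkowski proved that $\M(f)\le\frac14\sqrt D$ for a form of discriminant $D$. The systematic calculation of $\M(f)$ is due to Barnes and Swinnerton-Dyer \cite{BSD}, who used first the action of the automorph on the torus and then chains of divided cells. Many fields and families have been treated since; see Lemmermeyer's survey \cite{Le}. Godwin \cite{Go} found that the second minimum need not be isolated, and Ramsey \cite{Ra} studied the sets $\{\xi:\M(f,\xi)\ge t\}$ by symbolic dynamics. Pinner \cite{P1,P2} examined the top of $\Sp(\alpha)$ for negative continued fractions of period one and two.

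At the other end, Crisp, Moran and Pollington \cite{CMP} proved that the one-sided spectrum of every irrational contains an interval $[0,\mu_\alpha]$, the analogue of the ray of Hall \cite{Ha}, and they note that this extends to $\Sp(\alpha)$ and to forms. They also show that the one-sided spectrum is a single interval when the partial quotients are unbounded. The question of what lies above the ray in the bounded case was our starting point. For period one, Pinner and Wolczuk \cite{PW} estimated the length of the ray and exhibited gaps above it.

Shapira and Wang \cite[\S1.1]{SW} list the description of the spectrum and the computational complexity of the Euclidean minimum among the basic questions of the subject. For non-CM fields of unit rank at least two, Cerri \cite{Ce} showed that the non-zero values form a sequence of rationals decreasing to $0$, and \cite{SW} gives an iterated exponential upper bound for the complexity. Those results rest on a rigidity that is absent in rank one. We know of no earlier hardness result for inhomogeneous or Euclidean minima.

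Hardness in a fixed number of variables is known for other problems, beginning with Manders and Adleman \cite{MA}. Closest in spirit to our construction are the work of Nguyen and Pak \cite{NP}, who encode NP-hard problems in a finite continued fraction, and its sequel with Hieronymi \cite{HNP} on Presburger arithmetic with a quadratic scalar.

Barnes and Swinnerton-Dyer conjectured that $\M(f)$ is always rational and isolated. We do not settle that conjecture. We also treat only the two-sided spectrum, and we leave open whether the problem in Theorem~\ref{thm:2}(2) is PSPACE-hard.

Sections~\ref{sec:cf}--\ref{sec:calc} are a self-contained version of the divided cell method of \cite{BSD} for large partial quotients, with centred digits like those of \cite{P1}. The new constructions are in Sections~\ref{sec:ba} and~\ref{sec:quad}, which are independent of each other.

\section{The continued fraction expansion and its quadratic form}\label{sec:cf}

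Let $(a_n)_{n\in\Z}$ be positive integers, which we call \emph{letters}, and put
\[
\alpha_n=[0;a_n,a_{n+1},\dots],\quad \oa_n=[0;a_n,a_{n-1},\dots],\quad
\lambda_n=a_n+\oa_{n-1}+\alpha_{n+1}.
\]
A \emph{point} is a real sequence $w$ with $w_{n+1}=a_nw_n+w_{n-1}$. It is determined by any two consecutive terms. The integer points form a lattice, and a coset of this lattice is a \emph{grid}. The linear forms
\[
U_n=w_n-\oa_nw_{n+1},\qquad V_n=w_{n+1}+\alpha_{n+1}w_n
\]
satisfy
\begin{equation}\label{eq:UV}
U_n=-\oa_nU_{n-1},\qquad V_{n-1}=\alpha_nV_n,\qquad V_n-U_{n-1}=\lambda_nw_n,
\end{equation}
and $|w_n|,|w_{n+1}|\le|U_n|+|V_n|$. Since $1+\oa_n\alpha_{n+1}=\oa_n\lambda_n$ and $1+\oa_{n-1}\alpha_n=\alpha_n\lambda_n$, the number
\begin{equation}\label{eq:F}
F(w)=\frac{|U_nV_n|}{1+\oa_n\alpha_{n+1}}=\frac{|U_{n-1}V_n|}{\lambda_n}
\end{equation}
does not depend on $n$. For a grid $\xi$ we write $\M(\xi)=\inf_{w\in\xi}F(w)$.

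If the letters are periodic, $\alpha_1$ is quadratic with conjugate $\alpha_1'=-1/\oa_0$. Hence
\begin{equation}\label{eq:f}
F(w)=\frac{|(w_1+\alpha_1w_0)(w_1+\alpha_1'w_0)|}{\alpha_1-\alpha_1'}=\frac{|f(w_0,w_1)|}{\sqrt D}
\end{equation}
for a primitive form $f$ of discriminant $D$, and $\M(f,\xi)=\sqrt D\,\M(\xi)$. By classical reduction theory every primitive form arises in this way, up to equivalence and sign, and the shift by the least even period is a fundamental automorph.

For $\alpha=[0;a_1,a_2,\dots]$ we use the same notation with $n\ge0$ and $\oa_0=0$. We call this the \emph{half-line setting}. Here $F(w)=|w_0||w_1+\alpha w_0|$, and we consider only the grids
\[
\xi_\beta=\{w:\ w_0\in\Z,\ w_1\in\Z-\beta\}.
\]
Then $\M(\alpha,\beta)$ is the lower limit of $F(w)$ for $w\in\xi_\beta$ as $|w_0|\to\infty$.

Finally, if $q_r$ is the denominator of $[0;a_j,\dots,a_{j+r-1}]$, then
\begin{equation}\label{eq:prod}
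\alpha_j\alpha_{j+1}\cdots\alpha_{j+r-1}=\frac1{q_r+q_{r-1}\alpha_{j+r}}.
\end{equation}
A change of $\epsilon$ in $\alpha_{j+r}$ therefore changes the logarithm of this product by at most $\epsilon$. It changes $\alpha_j$ by at most $\epsilon/q_r^2$. The same holds for the $\oa_j$, read backwards.

\section{The digit expansion of a grid}\label{sec:dig}

From now on all letters are at least $200$, except in Section~\ref{sec:upper}. Given a grid $\xi$, define $z_n\in(-1,1]$ by $2w_n\equiv1+z_n\pmod2$ for $w\in\xi$. The \emph{digits} of $\xi$ are the integers
\[
t_n=a_nz_n+z_{n-1}-z_{n+1}\equiv a_n\pmod 2 .
\]

\begin{lem}\label{lem:digits}
The digits determine the grid. Any integers $t_n\equiv a_n\pmod2$ with $|t_n|\le a_n/20$ are the digits of a grid with $|z_n|\le1/10$, and this grid depends continuously on them. In the half-line setting the same holds for $n\ge1$, with $z_0=1$.
\end{lem}

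\begin{proof}
The sequence $z$ is the fixed point of $z_n\mapsto(t_n+z_{n+1}-z_{n-1})/a_n$, which is a contraction on bounded sequences. The parity condition says that the numbers $(1+z_n)/2$ satisfy the recurrence of a point modulo $1$.
\end{proof}

The numbers $x_n=z_n+\alpha_nz_{n-1}$ and $y_n=z_n-\oa_nz_{n+1}$ are less than $2$ in absolute value, and
\begin{equation}\label{eq:xy}
x_n=\alpha_n(t_n+x_{n+1}),\qquad y_n=\oa_n(t_n-y_{n-1}).
\end{equation}
So $x_n$ records the digits to the right of $n$, and $y_n$ those to the left.

\begin{defn}
The \emph{vertices of cell $n$} are the four points of $\xi$ with $2w_n=z_n+\varepsilon$ and $2w_{n+1}=z_{n+1}+\sigma\varepsilon$, where $\varepsilon,\sigma=\pm1$. The \emph{value} $c_n$ of the cell is the least value of $4F$ at a vertex:
\begin{equation}\label{eq:c}
c_n=\min_{\varepsilon,\sigma}
\frac{|1-\sigma\oa_n+\varepsilon y_n|\,|1+\sigma\alpha_{n+1}+\sigma\varepsilon x_{n+1}|}{1+\oa_n\alpha_{n+1}}.
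\end{equation}
We say that cell $n$ lies between the letters $a_n$ and $a_{n+1}$.
\end{defn}

Changing the sign of every digit leaves $c_n$ unchanged. By \eqref{eq:xy}, changing letters and digits at distance more than $r$ from $n$ changes $c_n$ by $O(2^{-r})$.

\section{Calculation of minima via the digit expansion}\label{sec:calc}

\begin{lem}\label{lem:calc}
\begin{enumerate}
\item $4\M(\xi)\le\inf c_n$, with equality if $|z_n|\le1/10$ for all $n$.
\item In the half-line setting, let $\beta\notin\Z+\Z\alpha$. Then $4\M(\alpha,\beta)\le\liminf c_n$, with equality if $|z_n|\le1/10$ for all large $n$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider a range of indices where $|z_n|\le1/10$. Choosing $\varepsilon y_n\le0$ and $\sigma\varepsilon x_{n+1}\le0$ in \eqref{eq:c} shows that $c_n<1.1$. For $w\in\xi$, each $|w_n|$ either lies in $[0.45,0.55]$ or is at least $1.45$. Suppose that $|w_n|\le|w_{n\pm1}|$ and that $w$ is not a vertex of cell $n-1$ or cell $n$. Then $|w_{n\pm1}|\ge1.45$, so $|U_{n-1}|,|V_n|\ge0.99\cdot1.45$. By \eqref{eq:UV} and \eqref{eq:F},
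\begin{equation}\label{eq:nonvertex}
F(w)\ge\tfrac12|w_n|\min(|U_{n-1}|,|V_n|)>0.3 .
\end{equation}

The inequality in (1) is trivial. If all $|z_n|\le1/10$, then $w_n$ does not tend to $0$ in either direction, so $U_0V_0\ne0$ and $w$ is unbounded in both directions. Thus $|w_n|$ has a local minimum, and \eqref{eq:nonvertex} gives equality.

In (2), $V_0\ne0$ at every point of the grid. At the vertices of cell $n$ we have $|V_0|\le2\alpha_1\cdots\alpha_n\to0$, which forces $|w_0|\to\infty$. This gives the inequality. Conversely, let $F(w)\le0.3$ and $|w_0|\to\infty$. Then $V_0\to0$, so $w_{n+1}/w_n\to-\alpha_{n+1}$ for each fixed $n$. The first local minimum of $|w_n|$, which exists because $V_0\ne0$, therefore has index tending to infinity. By \eqref{eq:nonvertex}, $w$ is a vertex of a cell of large index.
\end{proof}

The excluded $\beta$ play no role. If $\beta\in\Z+\Z\alpha$ then $\M(\alpha,\beta)=\M(\alpha,0)\le1/200$, and $|z_n|\to1$, so such $\beta$ are never produced by Lemma~\ref{lem:digits}.

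Next we linearize \eqref{eq:c}. Let $K$ be large and suppose that all letters are at least $K/40$. Put $u_n=K/a_n$ and define the \emph{cost} of cell $n$ by
\[
\chi_n=\max_{\sigma=\pm1}\bigl\{\sigma(u_n-u_{n+1})+|t_nu_n+\sigma t_{n+1}u_{n+1}|\bigr\}.
\]
Averaging over $\sigma$ gives
\begin{equation}\label{eq:tu}
|t_n|u_n\le\chi_n .
\end{equation}

\begin{lem}\label{lem:cost}
Suppose that $c_n\ge1-60/K$ for all $n$, or that $\chi_n\le60$ for all $n$. Then $z_n=O(1/K)$ and $c_n=1-\chi_n/K+O(K^{-2})$ for all $n$, with absolute implied constants. In the half-line setting the same holds with ``all large $n$'' throughout.
\end{lem}

\begin{proof}
The vertex with $|2w_n|=1-|z_n|$ and $|2w_{n+1}|=1-|z_{n+1}|$ shows that $c_n\le(1-|z_n|+\oa_n)(1+\alpha_{n+1})$. So the first hypothesis gives $z_n=O(1/K)$. The second does too, by \eqref{eq:tu} and the definition of $t_n$. It follows that $x_n$ and $y_n$ both equal $t_nu_n/K+O(K^{-2})$, while $\alpha_n$ and $\oa_n$ equal $u_n/K+O(K^{-2})$. Now expand \eqref{eq:c}.
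\end{proof}

\section{The Badly Approximable Case}\label{sec:ba}

In this section we prove Theorem~\ref{thm:3}. We choose letters that force every digit, apart from an occasional choice of sign, and then tune the effect of that choice.

For $\nu\in\{14,18,25,35\}$, a letter $a$ has \emph{type} $\nu$ if $|K/a-\nu|\le1/100$, and $a$ is even for $\nu=14$ and odd otherwise. We use two patterns of types:
\begin{align*}
\text{(I)}\quad&\dots,35,18,35,\mathbf{25},35,18,35,\dots\\
\text{(II)}\quad&\dots,35,18,35,\mathbf{14},18,35,18,\dots
\end{align*}
The bold entry has index $0$, and $18$ and $35$ alternate on each side of it.

Suppose that all costs are at most $52$. By \eqref{eq:tu}, the digit is $\pm1$ at a letter of type $18$, $25$ or $35$, and is $0$ or $\pm2$ at a letter of type $14$. The digit $0$ would give the preceding cell a cost of about $56$, so it does not occur. The remaining costs are as follows, to within $0.05$.
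\[
\begin{array}{l|cccccc}
\text{types}&18,35&35,18&35,25&25,35&35,14&14,18\\\hline
t_nt_{n+1}>0&36&70&70&50&84&42\\
t_nt_{n+1}<0&70&36&50&70&42&50
\end{array}
\]
Each digit therefore determines the next, except at a cell of types $14,18$, where both signs are possible. The choice of cost $50$ at such a cell is a \emph{defect}.

Fix a sequence of letters with pattern (I). Its digits are forced up to an overall sign. Let $4\mu^*=\min(c_{-1},c_0)$ for these digits, so that $4\mu^*=1-50/K+O(K^{-2})$, and let $4\mu=1-50.01/K$.

The tuning rests on a simple consequence of Kronecker's theorem.

\begin{lem}\label{lem:kron}
As $K\to\infty$, let functions $G_K$ converge to $G$ in $C^1$ near a point $P\in\R^2$. Suppose that $G(P)=0$ and that $\partial_1G(P)/\partial_2G(P)$ is irrational. Then there are integers $a,a'$ of prescribed parities with $(a,a')/K\to P$ and $G_K(a/K,a'/K)=o(1/K)$.
\end{lem}

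\begin{proof}
The function $G_K$ has a zero tending to $P$. Take a point $P_K$ of the required kind within $O(1/K)$ of this zero, so that $KG_K(P_K)=O(1)$. For bounded $v\in2\Z^2$,
\[
KG_K(P_K+v/K)=KG_K(P_K)+\nabla G(P)\cdot v+o(1),
\]
and the set $\nabla G(P)\cdot2\Z^2$ is dense in $\R$.
\end{proof}

\begin{lem}\label{lem:tune}
If $K$ is large enough then, for every $v\in[\mu,\mu^*]$, there is a sequence of letters with pattern \textup{(II)} for which the defect has value $c_0=4v$.
\end{lem}

\begin{proof}
Fix the digits of the defect, with $t_0=2$ and $t_1=-1$. The minimum in \eqref{eq:c} is taken at $\varepsilon=\sigma=-1$, so $c_0$ equals
\[
\Phi=\frac{(1+\oa_0-y_0)(1-\alpha_1+x_1)}{1+\oa_0\alpha_1}.
\]
Using \eqref{eq:xy}, we regard $\Phi$ as a function of real variables $u_n=K/a_n$, each within $1/100$ of its type. Throughout this range $\alpha_n,\oa_n,|x_n|,|y_n|\asymp1/K$. We claim that, up to factors $1+O(1/K)$ and uniformly in $n\ge1$,
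\begin{equation}\label{eq:der}
\begin{aligned}
K\frac{\partial\Phi}{\partial u_0}&=-1,&
K\frac{\partial\Phi}{\partial u_{-n}}&=\pm\oa_0\cdots\oa_{1-n},\\
K\frac{\partial\Phi}{\partial u_1}&=-2,\qquad&
K\frac{\partial\Phi}{\partial u_{n+1}}&=\pm\alpha_1\cdots\alpha_n .
\end{aligned}
\end{equation}
The formulas on the left are immediate. Let a dot denote $\partial/\partial a_{n+1}$. Then $\dot\alpha_{n+1}=-\alpha_{n+1}^2$ and $\dot x_{n+1}=-\alpha_{n+1}x_{n+1}$, and for $j\le n$,
\[
\dot\alpha_j=-\alpha_j^2\dot\alpha_{j+1},\qquad
\dot x_j=\alpha_j(\dot x_{j+1}-x_j\dot\alpha_{j+1}).
\]
By downward induction, the ratio of $x_j\dot\alpha_{j+1}$ to $\dot x_{j+1}$ is $O(K^{-1}\alpha_{j+1}\cdots\alpha_n)$. These ratios have sum $O(1/K)$, and also $\dot\alpha_1/\dot x_1=O(1/K)$. Since $|t_{n+1}|=1$, the formula for $u_{n+1}$ follows. The one for $u_{-n}$ is proved in the same way.

We choose the letters in pairs, from the centre outwards. At stage $n\ge1$ the integers $a_{1-n},\dots,a_n$ have been chosen, and every other $u_j$ is set equal to its type. With these values put
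\[
P_n=\oa_0\cdots\oa_{1-n},\qquad r_n=\frac{\alpha_1\cdots\alpha_n}{P_n},\qquad
e_n=\frac{K(\Phi-4v)}{P_n}.
\]
We maintain the conditions
\begin{equation}\label{eq:inv}
1.2\le r_n\le1.4,\qquad|e_n|\le10^{-5}.
\end{equation}
As $P_n\to0$, this proves the lemma.

Suppose that the step from $n$ to $n+1$ is impossible for a sequence of $K\to\infty$, where $n$, $v$ and the earlier letters may depend on $K$. The indices $-n$ and $n+1$ have the same type $\nu$. Pass to a subsequence on which $\nu$ and the signs in \eqref{eq:der} are constant, $r_n\to r$ and $e_n\to e$. Write $u_{-n}=\nu+\gamma$ and $u_{n+1}=\nu+\gamma'$. By \eqref{eq:prod}, the products in \eqref{eq:der} depend on $\gamma,\gamma'$ only through factors $1+O(1/K)$. Hence
\[
K(\Phi-4v)/P_n\longrightarrow G=e\pm\gamma\pm r\gamma'
\]
in $C^1$ on the square $|\gamma|,|\gamma'|\le1/100$. Moreover
\[
r_{n+1}\longrightarrow rR,\qquad\text{where}\quad R=\frac{\nu+\gamma'}{\nu+\gamma}\in(0.99,1.01).
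\]
The points of the line $G=0$ with $\gamma'=\pm1/200$ lie inside the square. Since $r\ge1.2$, we have $R>1$ at one of them and $R<1$ at the other. So there is a point between them at which $1.2<rR<1.4$ and $rR^2$ is irrational. In the variables $a_{n+1}/K$ and $a_{-n}/K$, the ratio of the partial derivatives of $G$ is $\pm rR^2$. Lemma~\ref{lem:kron} now gives letters of type $\nu$ near this point with $K(\Phi-4v)/P_n=o(1/K)$. Since $P_{n+1}\asymp P_n/K$, we get $e_{n+1}\to0$. Thus \eqref{eq:inv} holds at stage $n+1$ for large $K$, a contradiction.

The first stage is handled in the same way. Along a subsequence, $K(4v-\Phi)$ tends in $C^1$ to $u_0+2u_1-\chi$ for some $\chi\in[50,50.01]$. The zero line of this function crosses the interior of the allowed square, and the ratio of partial derivatives, $2u_1^2/u_0^2$, is not constant along it. Lemma~\ref{lem:kron} gives $a_0,a_1$ with $\Phi-4v=o(K^{-2})$. Then $e_1=o(1)$, and $r_1=u_1/u_0+o(1)$ lies in $[1.28,1.29]$.
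\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Fix a large $K$. Choose $v_1,v_2,\ldots\in C$ so that every point of $C$ is the limit of a subsequence. Let $W_i$ be the part with indices $-2i-1,\dots,2i+1$ of the sequence given by Lemma~\ref{lem:tune} for $v_i$. Let $W_i'$ be the part with indices $-2i-1,\dots,2i$ of the fixed sequence with pattern (I). Each of these words begins with type $35$ and ends with type $18$. Put
\[
\alpha=[0;W_1,W_1',W_2,W_2',\dots].
\]
Its partial quotients are bounded, and all of its cells appear in the table.

Suppose that $\M(\alpha,\beta)\ge\mu$. By Lemmas~\ref{lem:calc} and~\ref{lem:cost}, the costs are eventually at most $52$ and $4\M(\alpha,\beta)=\liminf c_n$. Let $I$ be the set of $i$ for which $W_i$ carries a defect. For large $i$ the digits on $W_i'$, and on $W_i$ if $i\in I$, agree up to sign with those considered above. So the defect in $W_i$ has value $4v_i+o(1)$, and the smaller of the two values next to the central letter of $W_i'$ is $4\mu^*+o(1)$. All other cells of large index have value at least $1-43/K$. Therefore
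\begin{equation}\label{eq:val}
\M(\alpha,\beta)=\begin{cases}\mu^*&\text{if $I$ is finite,}\\ \liminf_{i\in I}v_i&\text{if $I$ is infinite,}\end{cases}
\end{equation}
and this lies in $C$. Conversely, for any set $I$ the table gives digits with all costs at most $52$ and with defects exactly in the $W_i$, $i\in I$. Lemma~\ref{lem:digits} supplies a $\beta$ with these digits, and \eqref{eq:val} holds for it. Every point of $C$ is obtained in this way.
\end{proof}

\section{The Quadratic Case}\label{sec:quad}

The period of our continued fraction has three kinds of component. A \emph{block} carries a string of digits $\pm1$. A \emph{register} is one very large letter, whose digit can hold a whole string. A \emph{sensor} is a cell whose value is barely above the threshold, so that the contributions $y_n$ and $x_{n+1}$ from its two sides must almost cancel. One sensor copies a block into a register. Because the digit of the register is an integer, this succeeds only if the string satisfies a linear equation of our choosing. A second, less sensitive, sensor copies half of the string into the next block.

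Fix a large multiple $K$ of $60$. From now on implied constants depend only on $K$. The letters $g=K/2$, $K/3$ and $K/5$ are even, and $g^r$ inside a word means $r$ copies of $g$. Put
\[
\omega=[0;g,g,\dots],\qquad\omega_3=\frac1{K/3+\omega},\qquad\omega_5=\frac1{K/5+\omega_3},
\]
\[
\kappa=\frac{(1+\omega)(1-\omega_5)}{1+\omega\omega_5},\qquad\kappa'=\frac\kappa{1+\omega}.
\]
Since $K(1-\kappa)\to3$ as $K\to\infty$, we may assume that $2.9<K(1-\kappa)<3.1$. If $a_j=\dots=a_{j+r-1}=g$, then $q_r=(\omega^{-r}+(-1)^r\omega^{r+2})/(1+\omega^2)$ in \eqref{eq:prod}, and so
\begin{equation}\label{eq:run}
\alpha_j\cdots\alpha_{j+r-1}=\omega^r\,\frac{1+\omega^2}{1+\omega\alpha_{j+r}}\bigl(1+O(\omega^{2r})\bigr),
\qquad\alpha_j=\omega+O(\omega^{2r}).
\end{equation}

\subsection{Blocks, registers and sensors}

\begin{defn}
Let $k\ge2$ and let $L$ be odd. The block $B$ is the palindrome consisting of $k$ letters $g+1$, with $L$ letters $g$ between each one and the next. If $\alpha_j^*$ denotes the number $\alpha_j$ for the sequence $B,g,g,\dots$, the \emph{weights} of $B$ are
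\[
d_i=\frac{1+\omega^2}{1+\omega\alpha_1^*}\,\alpha_1^*\cdots\alpha^*_{(i-1)(L+1)+1}\qquad(1\le i\le k).
\]
For a large even integer $H$ and an even $h\ge0$, let $\eta=\omega^H$ and
\[
T_h=g^{4H+h},\ K/5,\ K/3,\ g^{3H+h},
\]
and let $\widetilde T_h$ be the reversed word. The sensor of $T_h$ or $\widetilde T_h$ is the cell between $K/5$ and the adjacent $g$. A register is a letter that is at least $K^2$. For an even register $N$ put
\[
\Theta=\frac{(1-\omega_5)\,\eta\,(N+2\omega)}{2(1+\omega)(1+\omega^2)\,\omega_3\omega_5}.
\]
\end{defn}

With $\rho=g^{-L}$ we have $d_{i+1}\le\rho d_i$, $\sum d_i<1$ and $\log(1/d_k)=O(kL)$.

In the sequences below, every letter $g+1$, every register and every pair $K/5,K/3$ (in either order) has a letter $g$ on both sides, and all other letters are $g$. Call a digit sequence \emph{standard} if it is $0$ at the letters $g$, $K/3$, $K/5$ and $\pm1$ at the letters $g+1$.

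\begin{lem}\label{lem:standard}
If $4\M(\xi)\ge1-3.5/K$, then the digits of $\xi$ are standard. Conversely, take standard digits with $t_n\equiv a_n\pmod2$ and $|t_n|\le a_n/(10K)$ at each register. They are the digits of a grid with $4\M(\xi)=\inf c_n$, and $c_n>\kappa$ at every cell that is not a sensor.
\end{lem}

\begin{proof}
We have $u_n=2,3,5$ at $g,K/3,K/5$, and $u_n$ is close to $2$ at $g+1$. In the first statement, Lemma~\ref{lem:cost} and \eqref{eq:tu} give $|t_n|u_n<3.6$, and parity does the rest. In the second, the sensors have cost $3$ and the other cells have cost at most $2.2$. Apply Lemmas~\ref{lem:digits}, \ref{lem:calc} and~\ref{lem:cost}.
\end{proof}

At the sensors we need much more precision.

\begin{lem}\label{lem:sensor}
Take standard digits. Let $s_1,\dots,s_k$ be the non-zero digits of a block $B$, from left to right, and let $2j$ be the digit of an even register $N$. Put
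\[
X=\sum_{i=1}^kd_is_i,\qquad Y=\sum_{i=1}^kd_is_{k+1-i}.
\]
\begin{enumerate}
\item In an occurrence of $g^{3H},B,T_h,N,g^{3H}$, the sensor has value
\[\kappa-\kappa'\eta^4\bigl(\omega^h|Y-j/\Theta|+O(\eta^2)\bigr).\]
\item In an occurrence of $g^{3H},N,\widetilde T_h,B,g^{3H}$, the sensor has value
\[\kappa-\kappa'\eta^4\bigl(\omega^h|X+j/\Theta|+O(\eta^2)\bigr).\]
\end{enumerate}
\end{lem}

\begin{proof}
Let the sensor be cell $n$. In (1), \eqref{eq:run} gives $\oa_n=\omega$, $\alpha_{n+1}=\omega_5$ and $\alpha_{n+2}=\omega_3$, each up to $O(\eta^6)$. We iterate \eqref{eq:xy} out to the two ends of the displayed word. The remainders are $O(\eta^6)$, because at least $6H$ letters $g$ lie on each side of the sensor.

In the other terms we may replace all letters outside the word by $g$. By \eqref{eq:prod} and \eqref{eq:run}, this changes each term by a factor $1+O(\eta^6)$. Now use \eqref{eq:run}, the symmetry of $B$ and the bound $|2j|\le N+2$. We obtain
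\[
y_n=\eta^4\omega^hY+O(\eta^6),\qquad
x_{n+1}=\omega_5\omega_3\,\eta^3\omega^h\frac{1+\omega^2}{N+2\omega}\,2j+O(\eta^6).
\]
No signs appear in $y_n$ because each letter $g+1$ of $B$ is at even distance from $n$. By the definition of $\Theta$,
\[
\frac{x_{n+1}}{1-\omega_5}=\frac{\eta^4\omega^h}{1+\omega}\cdot\frac j\Theta+O(\eta^6).
\]
Since $y_n=O(\eta^4)$, $x_{n+1}=O(\eta^3)$ and $\omega_5>\omega$, the minimum in \eqref{eq:c} has $\sigma=-1$, and
\[
c_n=\kappa\Bigl(1-\Bigl|\frac{y_n}{1+\omega}-\frac{x_{n+1}}{1-\omega_5}\Bigr|\Bigr)+O(\eta^6).
\]
This proves (1). In (2) the two sides are exchanged, $X$ replaces $Y$, and the register is at the even distance $3H+h+2$ from $n$. The minimum now has $\sigma=1$, so the two contributions are added.
\end{proof}

\subsection{Imposing a linear equation}

The weights are lacunary, so a single real parameter controls all of them modulo $1$.

\begin{lem}\label{lem:filter}
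Given integers $p_1,\dots,p_k$, one can find in polynomial time $L$, $H$, an even register $N$ and a number $\delta$, with $L$ and $H$ polynomially bounded, such that the following hold.
\begin{enumerate}
\item $\rho\le\omega^2/100$ and $\eta\le\delta\le d_k$, and the terms $O(\eta^2)$ in Lemma~\ref{lem:sensor} are at most $\delta/10$ in absolute value.
\item Let $s\in\{\pm1\}^k$. If $\sum p_is_i=0$, there is exactly one integer $j$ with $|\sum d_is_i-j/\Theta|\le\delta/5$, and it satisfies $|2j|\le N/(10K)$. All other pairs $(s,j)$ have $|\sum d_is_i-j/\Theta|\ge9\delta/5$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Q=1+2\sum|p_i|$, and let $L$ be the least odd integer with $\rho\le\omega^2/(100kQ)$. Start with the number $\Theta_0\in[1/d_k,2/d_k)$ for which $\Theta_0d_k\equiv p_k/Q\pmod1$. For $i=k-1,\dots,1$ in turn, increase $\Theta_0$ by less than $1/d_i$ so that $\Theta_0d_i\equiv p_i/Q\pmod1$. The later steps move $\Theta_0d_i$ by at most $\rho+\rho^2+\dots\le2\rho$, and in the end $\Theta_0\le3/d_k$.

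Let $H$ be the least even integer with $\eta\le c\rho d_k/Q$, where $c>0$ is a small constant depending only on $K$. Let $N$ be the least even integer with $\Theta\ge\Theta_0$. Then $N\asymp\Theta/\eta$, so $N\ge K^2$. Also $\Theta-\Theta_0=O(\eta)$, which is at most $\rho$. Hence $\|\Theta d_i-p_i/Q\|\le3\rho$ for each $i$, and
\[
\Bigl\|\Theta\sum d_is_i-\frac1Q\sum p_is_i\Bigr\|\le3k\rho\le\frac1{10Q}.
\]
If $\sum p_is_i\ne0$, then $\|Q^{-1}\sum p_is_i\|\ge1/Q$. So the inequalities in (2) hold with $\delta=1/(2Q\Theta)$. The distinguished $j$ has $|j|\le2\Theta=O(\eta N)$. Since $d_k/(8Q)\le\delta\le d_k$, the remaining assertions hold when $c$ is small. All the numbers involved lie in the fixed field $\Q(\omega)$ and have polynomially many bits, so the calculation can be done exactly.
\end{proof}

Put $\Delta=\kappa'\eta^4\delta$. Say that a sensor \emph{passes} if its value is at least $\kappa-0.3\Delta$, and \emph{fails} if its value is at most $\kappa-1.7\Delta$. With $c$ small we have $\kappa-1.7\Delta>1-3.5/K$. So Lemma~\ref{lem:standard} shows that
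\begin{equation}\label{eq:low}
4\M(\xi)\le\kappa-1.7\Delta
\end{equation}
unless the digits are standard and no sensor fails.

\subsection{The realization of a graph}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
We first express $\Gamma$ by one linear equation. We may assume that its circuit consists of NAND gates. For bits $b,b',b''$, the relation $b''=\mathrm{NAND}(b,b')$ holds exactly when $b+b'+2b''-e=2$ for some bit $e$, which is then unique. We also require the output to be $1$. The edges of $\Gamma$ thus correspond bijectively to the solutions $(b_1,\dots,b_{m-1})\in\{0,1\}^{m-1}$ of a system of linear equations, where the first $d$ bits give the tail of the edge and the next $d$ its head.

Write $b_i=(1+v_mv_i)/2$ with $v\in\{\pm1\}^m$. After multiplication by $2v_m$ the equations are homogeneous and linear in $v$. For a second vector $v'\in\{\pm1\}^m$, add the equations $v'_m=v_m$ and $v'_i=v_{d+i}$ for $i\le d$. Multiplying the equations by successive powers of a large integer and adding, we get one equivalent equation $E(v,v')=0$, whose integer coefficients have polynomially many bits. A sequence $(v^{(l)})_{l\in\Z}$ with $E(v^{(l)},v^{(l+1)})=0$ for all $l$ is then the same thing as a walk in $X_\Gamma$ together with the constant sign $v_m^{(l)}$.

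Let $k=2m$, and define $p_1,\dots,p_k$ by the identity
\[
\sum_{i=1}^kp_is_{k+1-i}=E\bigl((s_1,\dots,s_m),\,(-s_k,\dots,-s_{m+1})\bigr).
\]
Apply Lemma~\ref{lem:filter}. Since $\delta\le\rho d_m$, there is an even $h\ge0$ with
\begin{equation}\label{eq:h}
4\delta/d_m\le\omega^h<4\delta/(\omega^2d_m).
\end{equation}
We take the periodic sequence of letters with period
\[
B,\ T_0,\ N,\ \widetilde T_h,
\]
and let $f$ be the form in \eqref{eq:f}. The period has polynomial length and its letters have polynomially many bits, so $f$ can be found in polynomial time. The length is even and $N$ occurs only once, so the shift by one period is a fundamental automorph.

Take standard digits. Let $s$ be the string in one block, $2j$ the digit of the following register, and $s'$ the string in the next block. By Lemmas~\ref{lem:sensor}(1) and~\ref{lem:filter}, the sensor in $T_0$ passes if
\begin{equation}\label{eq:cond1}
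\sum p_is_{k+1-i}=0
\end{equation}
and $j$ is the unique integer with $|Y-j/\Theta|\le\delta/5$. Otherwise it fails.

Suppose that it passes, and put $X'=\sum d_is_i'$. If
\begin{equation}\label{eq:cond2}
s'_i=-s_{k+1-i}\qquad(1\le i\le m),
\end{equation}
then $|X'+j/\Theta|\le2\sum_{i>m}d_i+\delta/5\le4\rho d_m$. By \eqref{eq:h},
\[
\omega^h|X'+j/\Theta|\le16\rho\delta/\omega^2\le\delta/5,
\]
so the sensor in $\widetilde T_h$ passes. If instead \eqref{eq:cond2} is first violated at $i\le m$, then
\[
|X'+j/\Theta|\ge2d_i-3\rho d_i-\delta/5\ge d_m .
\]
Hence $\omega^h|X'+j/\Theta|\ge4\delta$, and the sensor fails.

Every grid therefore falls into one of two classes. In the first, the digits are standard, \eqref{eq:cond1} and \eqref{eq:cond2} hold in every period, and each register has the digit determined by the preceding block. By Lemma~\ref{lem:standard}, every such digit sequence comes from a grid, and $4\M(\xi)\ge\kappa-0.3\Delta$. All other grids satisfy \eqref{eq:low}. We choose rationals $\tau_1<\tau_2$ strictly between $\frac14\sqrt D(\kappa-1.7\Delta)$ and $\frac14\sqrt D(\kappa-0.3\Delta)$. This takes polynomial time, and (1) follows.

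For a grid of the first class, let $v^{(l)}$ be the first half of the string in block $l$. By \eqref{eq:cond2} these vectors determine all the strings, and \eqref{eq:cond1} then reads $E(v^{(l)},v^{(l+1)})=0$. By Lemma~\ref{lem:digits} we obtain a continuous bijection from the compact space $X_\Gamma\times\{\pm1\}$ to the first class. It carries the shift to the automorph and the change of sign to $\xi\mapsto-\xi$. This proves (2).
\end{proof}

\subsection{Calculation in polynomial space}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:2}\textup{(1)}]
Take a deterministic machine running in polynomial space, and an input for it. Let the vertices of $\Gamma$ be its configurations, each with a step counter of polynomially many bits. The edges are the steps of the machine, which increase the counter, and edges from each accepting configuration to the initial one with counter $0$. This graph has a circuit of polynomial size, and it has a cycle exactly when the input is accepted. For the form in Theorem~\ref{thm:1}, $\M(f)>\tau_2$ if there is a cycle and $\M(f)\le\tau_1$ if there is none. This proves hardness.

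For the upper bound we may assume that $f$ is primitive. Reduction takes polynomial time \cite{La}, so we may also assume that $f$ is given by \eqref{eq:f}, now with arbitrary positive letters. We recall from reduction theory that $a_n<\sqrt D$, and that $\sqrt D\,F(w)=|f_n(w_n,w_{n+1})|$ for a periodic sequence of reduced forms $f_n$ with coefficients less than $\sqrt D$ in absolute value. Both $a_{n+1}$ and $f_{n+1}$ can be found from $f_n$ in polynomial time.

If $F(w)\le1$, then $|w_n|,|w_{n+1}|\le2\sqrt D+3$ for some $n$. Indeed, if $U_0\ne0$ we choose $n$ with $(\sqrt D+1)^{-1}\le|U_n|\le1$ and use $|U_nV_n|\le2$. If $U_0=0$ we take $n$ very negative.

Let $0\le\tau\le\sqrt D$ be rational and let $\epsilon$ be a small power of $\frac12$. Form a finite graph whose vertices are the pairs $(f_n,\theta)$ with $\theta\in\epsilon\Z^2\cap[0,1)^2$ and
\[
|f_n(\theta+v)|\ge\tau\quad\text{for all $v\in\Z^2$ with $|v|_\infty\le2\sqrt D+5$.}
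\]
Join $(f_n,\theta)$ to $(f_{n+1},\theta')$ if $\theta'$ is within $(\sqrt D+2)\epsilon$ of $(\theta_2,a_{n+1}\theta_2+\theta_1)$ modulo $\Z^2$.

If $\M(f,\xi)\ge\tau+D^c\epsilon$, for a suitable absolute constant $c$, then rounding the pairs $(w_n,w_{n+1})$ modulo $1$ gives a bi-infinite walk in this graph. Conversely, a bi-infinite walk satisfies the recurrence modulo $1$ with errors $O(\sqrt D\epsilon)$. In the coordinates $(U_n,V_n)$ the recurrence is diagonal, by \eqref{eq:UV}. We remove the errors by summing their $U$-components over the past and their $V$-components over the future. Since $\oa_n\oa_{n+1}<\frac12$ and $\alpha_n\alpha_{n+1}<\frac12$, these sums are $O(\sqrt D\epsilon)$. The result is a grid that stays within $O(\sqrt D\epsilon)$ of the walk. By the bound above for points with $F(w)\le1$, it has $\M(f,\xi)\ge\tau-D^c\epsilon$.

Vertices and edges can be tested in polynomial space, by running through the vectors $v$. By Savitch's theorem (see \cite{GJ}), so can the existence of a cycle. Bisection in $\tau$, with $D^c\epsilon\le2^{-\ell-2}$, finishes the proof.
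\end{proof}

\subsection{Real quadratic fields}

To obtain the norm form of a field, we make the period symmetric and add one more register, which we choose at random.

\begin{proof}[Proof of Theorem~\ref{thm:2}\textup{(2)}]
We reduce from the NP-complete problem \textsc{Partition} \cite{GJ}: given integers $p_1,\dots,p_m$, decide whether $\sum\pm p_i=0$ for some choice of signs. Let $k=2m+1$, put $p_i=0$ for $i>m$, and apply Lemma~\ref{lem:filter}. The word
\[
W=g^e,\ N,\ \widetilde T_0,\ B,\ T_0,\ N,\ g^e\qquad(e=3H\text{ or }3H+1)
\]
is a palindrome of odd length with central letter $g+1$. Let $q$, $q'$ and $q''$ be the continuants of $W$, of $W$ without its last letter, and of $W$ without both end letters. Then $q'^2-qq''=1$.

Let $b$ be the continuant of the part of $W$ before the central letter. Then $q=b((g+1)b+2b')$ for an integer $b'$. The two choices of $e$ give coprime values of $b$, so we can choose $e$ to make $b$, and hence $q$, odd.

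Let $J$ be the least power of $2$ exceeding $q^{10}$. Choose $n$ uniformly among the $J/2$ integers in $[J,2J)$ for which $N'=qn-q'q''$ is odd, and take the periodic sequence with period $W,N'$. The number $\alpha=[0;W,N',W,N',\dots]$ satisfies
\[
\alpha=\frac{q'(N'+\alpha)+q''}{q(N'+\alpha)+q'},\qquad\text{that is,}\qquad
\alpha^2+N'\alpha=q'n-q''^2 .
\]
So $\alpha$ is an algebraic integer of odd discriminant
\[
D=(qn-q'q'')^2+4(q'n-q''^2).
\]
If $D$ is squarefree, the form $f$ in \eqref{eq:f} is, up to sign, the norm form of the ring of integers of $\Q(\sqrt D)$.

Each period has two sensors. By Lemmas~\ref{lem:sensor} and~\ref{lem:filter}, one of them fails unless
\[
\sum_{i\le m}p_is_i=\sum_{i\le m}p_is_{k+1-i}=0,
\]
and in that case both pass for suitable digits at the two letters $N$. The two equations involve disjoint sets of digits, and we may put the digit $1$ at $N'$. By Lemma~\ref{lem:standard} and \eqref{eq:low}, $\M(f)\ge\frac14\sqrt D(\kappa-0.3\Delta)$ if the instance is solvable, and $\M(f)\le\frac14\sqrt D(\kappa-1.7\Delta)$ if it is not. Since $\sqrt D>q^{10}>\eta^{-10}$ and $\Delta\ge\kappa'\eta^5$, these bounds differ by more than $2$. An approximation to $\M(f)$ within $1$ therefore decides the instance.

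It remains to estimate the probability that $D$ is squarefree. Using $q'^2=1+qq''$, one finds that $D$, as a polynomial in $n$, has discriminant $16$. Its roots modulo an odd prime $p$ are therefore simple, and it has at most two roots modulo $p^2$. It is also a product of two integral linear polynomials with resultant $\pm4$. Their coefficients divide $q^2$ or $q''^2(q'^2-4)$, so they are at most $q^4$ in absolute value. If $p^2\mid D$, then $p^2$ divides one of the two factors, whence $p^2\le3q^4J$. The probability that $D$ is not squarefree is thus at most
\[
\sum_{p\ge3}\frac2{p^2}+\frac{4\sqrt{3q^4J}}J<0.41+7q^{-3}<0.45 .
\]
Each trial consequently gives the right answer with probability more than $0.55$, whatever is returned when $D$ is not squarefree. A majority vote over independent trials completes the reduction.
\end{proof}

\end{document}
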